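\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\proc}[1]{\mbox{\sc #1}}
\DeclareMathOperator{\median}{median}

\title{A Near-Linear Algorithm for the Bivariate Isotonic Regression Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least-squares regression that is monotone in two variables. We are
given $n$ points in the plane, each with a real observation and a positive
real weight. The {\em bivariate isotonic regression problem} asks for the
closest function on these points, in weighted squared error, that is
nondecreasing in both coordinates. The best earlier bounds that do not depend
on the precision of the input are $O(n^2)$ for grids, by Spouge, Wan, and
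Wilbur, and $O(n^2\log n)$ for arbitrary point sets, by Stout. We give exact,
deterministic, strongly polynomial algorithms that run in $O(n\log n)$ and
$O(n\log^2 n)$ time, respectively. The bound for grids is optimal if the level
sets must be listed in order. Our method keeps a two-dimensional analogue of the chain of
minimum-density prefixes that Chung and Lu maintain for the maximum-density
segment problem. The chain of each quadrant is spliced from two earlier chains,
and we show how to perform a splice in amortized logarithmic time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the following classical problem. We are given a
set $S$ of $n$ points in the plane and, for each $p\in S$, a pair of real
numbers $(a_p,w_p)$ with $w_p>0$. The ratio $a_p/w_p$ is the observation at
$p$, and $w_p$ is its weight. Write $p\preceq q$ if neither coordinate of $p$
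exceeds the corresponding coordinate of $q$. A vector $x$ indexed by
$X\subseteq S$ is {\em isotonic} if $p\preceq q$ implies $x_p\leq x_q$. The
{\em regression} of $X$ is the unique isotonic vector that minimizes
$\sum_{p\in X}w_p(x_p-a_p/w_p)^2$. The {\em bivariate isotonic regression
problem} is to compute the regression of $S$. In the {\em grid case}, $S$ is
the set of all entries of a matrix.

The problem can also be stated in terms of densities. Let
$a(X)=\sum_{p\in X}a_p$ and $w(X)=\sum_{p\in X}w_p$, and call $a(X)/w(X)$ the
{\em density} of $X$. A set $U\subseteq X$ is an {\em upper set} of $X$ if
$p\in U$, $q\in X$, and $p\preceq q$ imply $q\in U$. Its complement in $X$ is a
{\em lower set}. The level sets of the regression, called {\em blocks}, are
obtained by repeatedly removing the largest upper set of maximum density. The
value of the regression on a block is the density of that block.

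Isotonic regression is the basic estimator of order-restricted
statistics~\cite{BBBB72,RWD88}. It is used when a response is known to grow
with each explanatory variable, as toxicity does with the doses of two drugs.
The same computation gives the order-restricted maximum likelihood estimates of
binomial proportions and Poisson rates~\cite{RWD88}. The bivariate case is
central to the estimation of monotone matrices~\cite{CGS18} and of pairwise
comparison probabilities~\cite{SBGW17}. The ordered list of blocks also appears
in scheduling, as the decomposition of Sidney~\cite{Sidney75}.

In one dimension, pooling adjacent violators~\cite{Ayer55} takes $O(n)$ time,
and for tree orders $O(n\log n)$ time suffices~\cite{PX99}. Algorithms for two
dimensions go back to Gebhardt~\cite{Gebhardt70} and to Dykstra and
Robertson~\cite{DR82}. For an order given by an arbitrary acyclic graph with
$m$ edges, Hochbaum and Queyranne~\cite{HQ03} obtained $O(nm\log(n^2/m))$ time.
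In 2003, Spouge, Wan, and Wilbur~\cite{SWW03} solved the grid case in $O(n^2)$
time. They split the input at its density by a linear-time dynamic program and
recurse on both parts. Stout~\cite{Stout13} extended this to arbitrary point
sets in $O(n^2\log n)$ time. For {\em absolute} error he obtained $O(n\log n)$
time on grids and $O(n\log^2 n)$ time on point sets, using the fact that the
regression values can then be chosen among the observations. For squared error
no such short list of candidates is given in advance, and a split may remove
just one point. Stout~\cite{Stout21} identifies this as the reason for the gap
between the two problems.

The faster methods known for squared error depend on numerical precision. If
the observations and weights are integers of magnitude at most $M$, bisection
gives the exact answer in $O(n\log(nM))$ time on grids and
$O(n\log n\log(nM))$ time on point sets~\cite{Stout13}. The methods based on
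interior points and fast flow algorithms~\cite{KRS15,Stout21} likewise depend
on the size of the numbers or on an error tolerance. A recent note by
Fernandes~\cite{Fernandes26} describes a bivariate version of Rote's dynamic
program~\cite{Rote19} for absolute error. To our knowledge, no subquadratic
bound for squared error that is independent of precision has been published,
even for grids.

We close the gap. The grid case takes $O(n\log n)$ time
(Theorem~\ref{thm:grid}), and the general case takes $O(n\log^2n)$ time
(Theorem~\ref{thm:points}). Thus arbitrary real data can be handled within the
bounds previously known for polynomially bounded integers. Time is measured on
a real RAM with comparisons and the four arithmetic operations.

A related one-dimensional method is the algorithm of Chung and Lu~\cite{CL04} for the
maximum-density segment problem. It maintains the chain obtained by repeatedly
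cutting the longest minimum-density prefix off a segment. This chain is the
list of blocks of a one-dimensional regression. The density of a union of two
adjacent segments lies between their two densities, so appending an element
changes the chain at one place only: an initial part survives, and the rest
becomes a single block. We show that the same principle holds in two
dimensions. The sorted list of block densities of a quadrant consists of an
initial part of the list of its left neighbor, one new density, and a final
part of the list of its upper neighbor. To compare densities, we use the {\em
gain} $g_X(\lambda)=a(X)-\lambda w(X)$, which is positive exactly when the
density of $X$ exceeds $\lambda$. The rule for adjacent segments is replaced by
the following identity for sets that may overlap:
\begin{equation}
\label{eq:exchange}
g_{U\cup V}(\lambda)+g_{U\cap V}(\lambda')
 = g_U(\lambda')+g_V(\lambda)+(\lambda'-\lambda)\,w(U\setminus V).
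\end{equation}
(To check it, write $g_{U\cup V}=g_V+g_{U\setminus V}$ and
$g_{U\cap V}=g_U-g_{U\setminus V}$.) In two dimensions each list is used twice,
so it cannot be consumed by popping a stack. The lists may also have total
length $\Theta(n^2)$. Our main technical tool is a data structure in which all
lists share their parts and each splice costs amortized $O(\log n)$ time.

Several other ingredients are borrowed. For one fixed $\lambda$, our recurrence
for grids is essentially the dynamic program of~\cite{SWW03}. Exchange
arguments based on Equation~(\ref{eq:exchange}) are standard in parametric
optimization~\cite{Topkis78}. A forward pass that records thresholds, followed
by a backward pass that clips them, is known for chains and
trees~\cite{Johnson13,KPR16,Rote19}. The data structure draws on
persistence~\cite{DSST89}, fractional cascading~\cite{CG86}, and
weight-balanced trees with secondary structures~\cite{WL85}.

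An arbitrary point set can be viewed as an $n\times n$ grid with only $n$
occupied entries. We show that $O(n\log n)$ splices suffice for such a grid.
They produce the short list of candidate values that Stout's partitioning
method needs.

Section~\ref{sec:main} gives the main algorithm, which reduces the grid case to
$n$ splices. Section~\ref{sec:shallow} implements splices on a search tree,
efficiently as long as the tree is shallow. Section~\ref{sec:deep} removes that
assumption. Section~\ref{sec:sparse} treats arbitrary point sets.

\section{The main algorithm}
\label{sec:main}

Let $\lmin=\min_p a_p/w_p-1$, $\lmax=\max_p a_p/w_p+1$, and
$\Lambda=[\lmin,\lmax]$. The density of every nonempty subset of $S$ lies in
the interior of $\Lambda$. For $X\subseteq S$, let
\[
F_X(\lambda)=\max\{g_U(\lambda)\mid U\mbox{ is an upper set of }X\},
\]
where $U$ may be empty. The first lemma is classical (see,
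e.g.,~\cite{BBBB72,HQ03}), and we include its short proof. It shows that the
breakpoints of $F_X$ are exactly the block densities of $X$.

\begin{lemma}
\label{lem:threshold}
Let $x$ be the regression of $X$, and let $U_\lambda=\{p\in X\mid
x_p>\lambda\}$.
\begin{enumerate}
\item The value of $x$ on each block is the density of the block, and
$F_X(\lambda)=\sum_{p\in X}w_p\max(x_p-\lambda,0)$.
\item If $\lambda$ is not a value of $x$, then $U_\lambda$ is the only upper
set of $X$ whose gain at $\lambda$ is $F_X(\lambda)$.
\item The restrictions of $x$ to $U_\lambda$ and to $X\setminus U_\lambda$ are
the regressions of these two sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e(U)=\sum_{p\in U}(a_p-w_px_p)$. Raising $x$ by a constant on an upper set
$U$ keeps it isotonic, so optimality gives $e(U)\leq0$. On $U_\lambda$ we may
also lower $x$ slightly, so $e(U_\lambda)=0$. Each block is a difference of two
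sets of the form $U_\lambda$, so $e$ vanishes on it. Hence $x$ equals the
density on each block. The rest of Statement~1 and Statement~2 follow from
\[
g_U(\lambda)=e(U)+\sum_{p\in U}w_p(x_p-\lambda).
\]
For Statement~3, note that $x$ is strictly larger on $U_\lambda$ than on its
complement. If one of the two restrictions were not optimal, moving it slightly
toward the regression of its set would keep $x$ isotonic and decrease the
error.
\end{proof}

Call a pair $(G,H)$ of continuous functions on $\Lambda$ {\em spliceable} if
$G-H$ is nonincreasing, nonnegative at $\lmin$, and nonpositive at $\lmax$.
Such a pair has a {\em threshold}, that is, a number $\theta\in\Lambda$ with
$G(\theta)=H(\theta)$. For any threshold $\theta$,
\begin{equation}
\label{eq:splice}
\max(G,H)=G\ \mbox{ on }[\lmin,\theta],\qquad
\max(G,H)=H\ \mbox{ on }[\theta,\lmax].
\end{equation}
The operation $\proc{splice}(G,H)$ returns a representation of $\max(G,H)$ and
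a threshold.

\begin{lemma}
\label{lem:cross}
Let $A$ be an upper set and $B$ a lower set of $Z\subseteq S$ such that
$p\preceq q$ for all $p\in B$ and $q\in A$. Let $G=F_{Z\setminus A}+g_A$ and
$H=F_{Z\setminus B}$.
\begin{enumerate}
\item $G$ is the maximum gain of an upper set of $Z$ that contains $A$, and $H$
is the maximum gain of an upper set of $Z$ that avoids $B$. Every upper set of
$Z$ is of at least one of these two kinds, so $F_Z=\max(G,H)$.
\item The pair $(G,H)$ is spliceable. If $A\cap B\neq\emptyset$, then $G-H$ is
strictly decreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~1. Since $A$ is an upper set, the upper sets of $Z$ that contain $A$
are the sets $V\cup A$ with $V$ an upper set of $Z\setminus A$. Since $B$ is a
lower set, the upper sets of $Z$ that avoid $B$ are the upper sets of
$Z\setminus B$. An upper set that meets $B$ contains $A$ by the hypothesis.

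Statement~2. Let $\lambda<\lambda'$. Choose an upper set $U\supseteq A$ of $Z$
with $g_U(\lambda')=G(\lambda')$, and an upper set $V$ of $Z$ that avoids $B$
with $g_V(\lambda)=H(\lambda)$. Both $U\cup V$ and $U\cap V$ are upper sets.
The first contains $A$, and the second avoids $B$. Also, $U\setminus V$
contains $A\cap B$. By Equation~(\ref{eq:exchange}),
\[
G(\lambda)+H(\lambda')\geq g_{U\cup V}(\lambda)+g_{U\cap V}(\lambda')
\geq G(\lambda')+H(\lambda)+(\lambda'-\lambda)\,w(A\cap B).
\]
This proves both monotonicity claims. At $\lmin$ every point has positive gain,
so $Z$ itself is optimal and $G=F_Z\geq H$. At $\lmax$ the empty set is
optimal, so $H=F_Z\geq G$.
\end{proof}

Now let $S=\{1,\ldots,c\}\times\{1,\ldots,r\}$, where point $(i,j)$ lies in
column $i$ and row $j$. Define the {\em quadrant}
\[
Q(i,j)=\{(i',j')\in S\mid i'\leq i,\ j'\geq j\},
\]
and write $F_{i,j}$ for $F_{Q(i,j)}$. Thus $F_{0,j}=F_{i,r+1}=0$. Let $A_{i,j}$
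and $B_{i,j}$ be the parts of $Q(i,j)$ in column $i$ and in row $j$,
respectively. They satisfy the hypothesis of Lemma~\ref{lem:cross} for
$Z=Q(i,j)$, and they share the point $(i,j)$. Therefore
\begin{equation}
\label{eq:grid}
F_{i,j}=\max\bigl(F_{i-1,j}+g_{A_{i,j}},\ F_{i,j+1}\bigr),
\end{equation}
and this spliceable pair has a unique threshold $\theta_{i,j}$. When $r=1$, the
splice keeps the breakpoints of $F_{i-1,1}$ below $\theta_{i,1}$ and replaces
the others by $\theta_{i,1}$, which is the chain update of Chung and Lu. Our
algorithm is shown in Figure~\ref{fig:main}.

\begin{figure}[t]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf algorithm} $\proc{main}$\\
1\>{\bf for} $i=1$ {\bf to} $c$ {\bf do}\\
2\>\>{\bf for} $j=r$ {\bf downto} $1$ {\bf do}\\
3\>\>\>let $(F_{i,j},\theta_{i,j})=
  \proc{splice}(F_{i-1,j}+g_{A_{i,j}},\,F_{i,j+1})$;\\
4\>{\bf for} $i=c$ {\bf downto} $1$ {\bf do}\\
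5\>\>{\bf for} $j=1$ {\bf to} $r$ {\bf do}\\
6\>\>\>{\bf output} $x_{i,j}=\median(x_{i,j-1},\,\theta_{i,j},\,x_{i+1,j})$;
\end{tabbing}
\hrule
\caption{The algorithm for grids, with $x_{i,0}=-\infty$ and
$x_{c+1,j}=+\infty$.}
\label{fig:main}
\end{figure}

\begin{theorem}
\label{thm:correct}
Algorithm $\proc{main}$ outputs the regression of the grid.
\end{theorem}
\begin{proof}
Let $x^*$ be the regression, extended by $x^*_{i,0}=-\infty$ and
$x^*_{c+1,j}=+\infty$. By induction along Steps~4--6, it suffices to show that
$x^*_{i,j}$ equals $z=\median(x^*_{i,j-1},\theta_{i,j},x^*_{i+1,j})$. Both
numbers lie in $[x^*_{i,j-1},x^*_{i+1,j}]$. Suppose that they differ. Choose
$\lambda$ strictly between them and different from $\theta_{i,j}$ and from all
values of $x^*$. Then $x^*_{i,j-1}<\lambda<x^*_{i+1,j}$, so $z>\lambda$ if and
only if $\theta_{i,j}>\lambda$.

Let $U=\{p\in S\mid x^*_p>\lambda\}$ and $Z=Q(i,j)$. Since
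$x^*_{i,j-1}<\lambda$, the set $U$ contains no point $(i',j')$ with $i'\leq i$
and $j'<j$. Since $x^*_{i+1,j}>\lambda$, it contains every point with $i'>i$
and $j'\geq j$. Hence $(U\setminus Z)\cup V$ is an upper set of $S$ for every
upper set $V$ of $Z$. By Lemma~\ref{lem:threshold}, $U$ has maximum gain at
$\lambda$. It follows that the upper set $U\cap Z$ of $Z$ has gain
$F_Z(\lambda)$.

Let $(G,H)$ be the pair in Equation~(\ref{eq:grid}), and apply
Lemma~\ref{lem:cross}. If $\lambda<\theta_{i,j}$, then $G(\lambda)>H(\lambda)$.
So $U\cap Z$ does not avoid $B_{i,j}$, and therefore contains $A_{i,j}$. If
$\lambda>\theta_{i,j}$, then $H(\lambda)>G(\lambda)$. So $U\cap Z$ does not
contain $A_{i,j}$, and therefore avoids $B_{i,j}$. The point $(i,j)$ belongs to
both $A_{i,j}$ and $B_{i,j}$. Thus $x^*_{i,j}>\lambda$ if and only if
$\theta_{i,j}>\lambda$, that is, if and only if $z>\lambda$. This contradicts
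the choice of $\lambda$.
\end{proof}

The affine function $g_{A_{i,j}}$ is obtained from $g_{A_{i,j+1}}$ in $O(1)$
time. So $\proc{main}$ takes $O(n)$ time apart from its $n$ calls to
$\proc{splice}$, and it remains to implement those calls.

\section{Coping with splices on a shallow tree}
\label{sec:shallow}

We solve the following online problem, which makes no reference to geometry.
Initially there is one function $f_0=0$ on $\Lambda$. For $t=1,\ldots,N$,
operation $t$ supplies indices $u,v<t$ and an affine function $\gamma$ such
that $G_t=f_u+\gamma$ and $H_t=f_v$ form a spliceable pair. The operation
defines $f_t=\max(G_t,H_t)$ and must return a threshold $\theta_t$. The index
$t$ serves as the representation of $f_t$.

Finding $\theta_t$ by binary search requires evaluating $G_t$ and $H_t$ at many
places. We make each evaluation cost $O(1)$ time by storing all the functions
on one common tree. The tree exploits a consequence of
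Equation~(\ref{eq:splice}): on an interval that lies to one side of $\theta_s$,
the function $f_s$ is just an earlier function plus an affine term.

Let $T$ be a binary tree in which each internal node has two children. The
internal nodes correspond one-to-one to the operations performed so far, and
the {\em key} $\kappa_\nu$ of an internal node $\nu$ is the threshold of its
operation. Every node $\nu$ has a closed interval $I_\nu$. The interval of the
root is $\Lambda$. For internal $\nu$ we require $\kappa_\nu\in I_\nu$, and the
left and right children receive the closed parts of $I_\nu$ to the left and to
the right of $\kappa_\nu$. Keys may coincide, and an interval may be a single
point. Let $E_\nu$ be the set of operations in the subtree of $\nu$, so that
$E_\nu=\emptyset$ for a leaf.

A {\em handle} at $\nu$ for a function $f$ is a pair $(s,\gamma)$, with {\em
index} $s\in E_\nu\cup\{0\}$ and $\gamma$ affine, such that $f=f_s+\gamma$ on
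$I_\nu$. Node $\nu$ stores a list with one {\em record} for each $s\in E_\nu$,
in increasing order of $s$. A nonzero index in a handle is stored as a pointer
to the corresponding record. Between operations we maintain the following
condition.

\begin{description}
\item[\rm\em Condition $C$:] For each node $\nu$ and each $s\in E_\nu$, the
record of $s$ at $\nu$ contains
\begin{enumerate}
\item[(a)] handles at $\nu$ for $G_s$ and $H_s$, with indices less than $s$;
\item[(b)] the number $f_s(\kappa_\nu)$;
\item[(c)] for each child $\mu$ of $\nu$, a handle at $\mu$ for $f_s$, with
index at most $s$.
\end{enumerate}
\end{description}

Given a handle $(s,\gamma)$ for $f$ at an internal node $\nu$, we can do two
things in $O(1)$ time, reading only the record of $s$ at $\nu$. We can {\em
evaluate} $f(\kappa_\nu)=f_s(\kappa_\nu)+\gamma(\kappa_\nu)$ from field~(b). We
can also {\em lower} the handle to a child $\mu$: if field~(c) holds
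$(s',\gamma')$ for $\mu$, then $(s',\gamma'+\gamma)$ is a handle at $\mu$ for
$f$. Lowering never increases the index. For $s=0$, the value is
$\gamma(\kappa_\nu)$ and the lowered handle is $(0,\gamma)$. An array gives
access to the records at the root. Figure~\ref{fig:splice} shows the
implementation.

\begin{figure}[t]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf function} $\proc{splice}(f_u+\gamma,\,f_v)$, as operation $t$\\
1\>let $\nu$ be the root, and append to it a record of $t$ with $(u,\gamma)$
   and $(v,0)$ in field (a);\\
2\>{\bf while} $\nu$ is internal {\bf do} \{\\
3\>\>let $\mu$ be the right child of $\nu$ if
   $G_t(\kappa_\nu)>H_t(\kappa_\nu)$, and the left child otherwise;\\
4\>\>append a blank record of $t$ to $\mu$;\\
5\>\>{\bf call} $\proc{fill}(\nu,t)$, and let $\nu=\mu$;\\
6\>\}\\
7\>let $\theta_t$ be the smallest zero of $G_t-H_t$ in $I_\nu$;\\
8\>give $\nu$ the key $\theta_t$ and two leaf children, and {\bf call}
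   $\proc{fill}(\nu,t)$;\\
9\>{\bf return} $(t,\theta_t)$;\\
\\
\>{\bf subroutine} $\proc{fill}(\nu,s)$\\
1\>let $\hat G$ and $\hat H$ be the handles in field (a) of $s$ at $\nu$;\\
2\>store $\max(G_s(\kappa_\nu),H_s(\kappa_\nu))$ in field (b);\\
3\>{\bf for} each child $\mu$ of $\nu$ {\bf do} \{\\
4\>\>lower $\hat G$ and $\hat H$ to $\mu$, obtaining $\hat G_\mu$ and
   $\hat H_\mu$;\\
5\>\>{\bf if} $\mu$ has a record of $s$ {\bf then}\\
6\>\>\>store $\hat G_\mu,\hat H_\mu$ in field (a) of that record, and use
   $(s,0)$ as the handle for $\mu$ in field (c);\\
7\>\>{\bf else} use $\hat G_\mu$ in field (c) if $\mu$ is the left child, and
   $\hat H_\mu$ otherwise;\\
8\>\}
\end{tabbing}
\hrule
\caption{Splicing without rebalancing.}
\label{fig:splice}
\end{figure}

\begin{lemma}
\label{lem:fill}
Let $\nu$ be an internal node with a record of $s$. Suppose that
\begin{enumerate}
\item[(i)] field (a) of this record and all records at $\nu$ of smaller index
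are correct, and
\item[(ii)] $f_s=G_s$ on the interval of the left child unless that child has a
record of $s$, and $f_s=H_s$ on the interval of the right child unless that
child has a record of $s$.
\end{enumerate}
Then $\proc{fill}(\nu,s)$ makes the record of $s$ at $\nu$ correct, and it
writes a correct field (a) into any record of $s$ at a child. It takes $O(1)$
time, given a pointer to the record at the child or the knowledge that there is
none.
\end{lemma}
\begin{proof}
The handles $\hat G$ and $\hat H$ have indices less than $s$. By (i), they are
evaluated and lowered correctly, and the lowered handles again have indices
less than $s$. This justifies Steps~2 and~6. Step~7 is justified by~(ii).
\end{proof}

\begin{lemma}
\label{lem:splice}
Suppose that Condition~$C$ holds before operation $t$ and that $T$ has height
$h$. Then $\proc{splice}$ returns a threshold of $(G_t,H_t)$ and restores
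Condition~$C$ in $O(h+1)$ time.
\end{lemma}
\begin{proof}
The loop maintains two properties of the current node $\nu$. First, field~(a)
of $t$ at $\nu$ is correct. Second, $G_t-H_t$ is nonnegative at the left end of
$I_\nu$ and nonpositive at the right end. Both hold at the root, because the
root has records of all earlier operations and the pair is spliceable. The test
in Step~3 preserves the second property.

If the search goes right, then $G_t(\kappa_\nu)>H_t(\kappa_\nu)$, so $f_t=G_t$
to the left of $\kappa_\nu$. If it goes left, then $G_t(\kappa_\nu)\leq
H_t(\kappa_\nu)$, so $f_t=H_t$ to the right of $\kappa_\nu$. Hence
Lemma~\ref{lem:fill} applies in Step~5. It completes the record at $\nu$ and
preserves the first property.

A leaf has no records of earlier operations, so at the leaf both handles have
index $0$. Thus $G_t-H_t$ is a known affine function on $I_\nu$. It has a zero
there by the second property, and Step~7 takes $O(1)$ time.
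Lemma~\ref{lem:fill} applies in Step~8 by Equation~(\ref{eq:splice}). The nodes
that received a record of $t$ are exactly those whose subtrees now contain
operation $t$. All older records remain correct, since no existing interval or
key has changed and no record has been removed.
\end{proof}

\section{Coping with a deep tree}
\label{sec:deep}

We have no control over the order in which the thresholds arrive, so $T$ may
become deep. A rotation changes the interval of a node, and many records depend
on that interval. We show that the damage can be repaired in time linear in the
size of the rotated subtree, which is affordable in a weight-balanced tree.

\subsection{A single rotation}

\begin{lemma}
\label{lem:rotate}
If Condition~$C$ holds, then a rotation whose upper node is $\nu$ can be
performed, and Condition~$C$ restored, in $O(|E_\nu|)$ time.
\end{lemma}
\begin{proof}
We describe a right rotation; a left rotation is symmetric. Let $\mu$ be the
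left child of $\nu$, let $\tau_1$ and $\tau_2$ be the left and right children
of $\mu$, and let $\tau_3$ be the right child of $\nu$. Keep the node $\nu$ in
place, together with its list of records, but give it the operation and key of
$\mu$. Discard $\mu$. Make $\tau_1$ the left child of $\nu$. Create a right
child $\mu'$ of $\nu$ that has the former operation and key of $\nu$ and has
children $\tau_2$ and $\tau_3$. Give $\mu'$ a sorted list of blank records for
$E_{\mu'}$, obtained by merging.

The interval $I_\nu$ and the set $E_\nu$ are unchanged. So are the intervals,
sets, and keys in the subtrees of $\tau_1$, $\tau_2$, and $\tau_3$. Therefore
everything is still correct, including the handles that lead into $\nu$ from
its parent, except for fields~(b) and~(c) at $\nu$ and the blank records at
$\mu'$. In particular, all fields~(a) at $\nu$ are correct.

Call $\proc{fill}(\nu,s)$ for all $s\in E_\nu$ in increasing order. Then call
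$\proc{fill}(\mu',s)$ for all $s\in E_{\mu'}$ in increasing order. We check the
hypotheses of Lemma~\ref{lem:fill}. Hypothesis~(i) holds by induction on $s$,
since the first pass supplies the fields~(a) for the second. For~(ii), consider
either of the two nodes and an operation $s$ in its subtree. If $s$ is not in
the subtree of the left child, then $\theta_s$ is at least the key of the node.
By Equation~(\ref{eq:splice}), $f_s=G_s$ on the interval of the left child. The
argument for the right child is symmetric.

The two passes also overwrite fields~(a) at $\tau_1$, $\tau_2$, and $\tau_3$,
but with correct handles. All lists are sorted by index, so scanning the lists
of a node and of its children in parallel supplies the pointers that
$\proc{fill}$ needs. The total time is $O(|E_\nu|)$.
\end{proof}

\subsection{Our algorithm for the grid case}

We use the following standard property of weight-balanced
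($\mathrm{BB}[\alpha]$) trees, where a double rotation counts as two rotations.

\begin{fact}[{\cite{BM80}; \cite[Section III.5.1]{Mehlhorn84}; see
also~\cite{WL85}}]
\label{fact:bb}
Start with a single leaf, and $N\geq2$ times replace an arbitrary leaf by an
internal node with two leaf children. There is a deterministic rule for
applying rotations after each replacement such that the height stays
$O(\log N)$ and the sizes of the rotated subtrees sum to $O(N\log N)$. The rule
uses only subtree sizes and selects its rotations in $O(\log N)$ time per
replacement.
\end{fact}

\begin{lemma}
\label{lem:total}
Any online sequence of $N\geq2$ splices can be performed deterministically in
$O(N\log N)$ time and space. For rational input, all numbers computed have size
polynomial in the input size.
\end{lemma}
\begin{proof}
After each call to $\proc{splice}$, apply the rule of Fact~\ref{fact:bb},
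performing each rotation by Lemma~\ref{lem:rotate}. The calls take $O(N\log N)$
time in total by Lemma~\ref{lem:splice}, and so do the rotations. The space is
at most proportional to the time.

For the last claim, call a decreasing sequence of indices a {\em trail} if each
index after the first is one of the two arguments $u,v$ of the preceding one.
Each step of a trail carries the affine term supplied with that argument,
either $\gamma$ or $0$. By induction, the affine part of every handle is the
sum of the terms along a trail, because lowering a handle concatenates two
trails. So it is a sum of at most $N$ input terms. Every key is an endpoint of
$\Lambda$ or the zero of a difference of two such sums. Every number in a
field~(b) is such a sum evaluated at a key.
\end{proof}

\begin{theorem}
\label{thm:grid}
The regression of a grid with $n$ points, and the list of its blocks in order
of density, can be computed exactly by a deterministic strongly polynomial
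algorithm in $O(n\log n)$ time and space. For square grids, every algebraic
computation tree that determines this ordered list has depth $\Omega(n\log n)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:correct} and Lemma~\ref{lem:total} with $N=n$, algorithm
$\proc{main}$ computes the regression within the stated bounds. Sorting its
output gives the ordered list of blocks.

For the lower bound, take a $k\times k$ grid with unit weights and distinct
observations satisfying $i+j<a_{(i,j)}<i+j+1$. This input is isotonic, so it is
its own regression, and every block is a single point. The points on each
antidiagonal can be put in any order, independently of the other antidiagonals.
At least $k/2$ antidiagonals have at least $k/2$ points. Hence there are
$2^{\Omega(k^2\log k)}$ different ordered lists. Each needs its own leaf, so
the depth is $\Omega(k^2\log k)=\Omega(n\log n)$.
\end{proof}

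The lower bound concerns the ordered list. We do not know whether the
regression values alone can be computed in linear time.

\section{Exploiting sparsity for arbitrary point sets}
\label{sec:sparse}

Now let $S$ be arbitrary. (Repeated observations at one location are first
merged by adding their pairs.) Number the points from $1$ to $n$ by first
coordinate, breaking ties by second coordinate, and use these numbers as
columns. Define the rows symmetrically. This preserves the order $\preceq$. We
may therefore assume that $S\subseteq\{1,\ldots,n\}^2$ has exactly one point in
each row and in each column. Define $Q(i,j)$ and $F_{i,j}$ as in
Section~\ref{sec:main}, and write $g_{i,j}$ for $g_{Q(i,j)}$. Both $F_{i,j}$
and $g_{i,j}$ are zero if $i=0$ or $j=n+1$. We cannot afford to visit all $n^2$
quadrants, so we use Lemma~\ref{lem:cross} in two other ways.

First, let $p=(i,j)\in S$. Then $Q(i,j)=Q(i,j+1)\cup\{p\}$, and $p$ is
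incomparable with every point of $Q(i,j+1)$. Lemma~\ref{lem:cross} with
$A=B=\{p\}$ gives
\begin{equation}
\label{eq:point}
F_{i,j}=\max\bigl(F_{i,j+1}+g_{\{p\}},\ F_{i,j+1}\bigr),\qquad
g_{i,j}=g_{i,j+1}+g_{\{p\}}.
\end{equation}

Second, let $i'<i$ and $j<j'$, and suppose that no point of $S$ has both its
column in $\{i'+1,\ldots,i\}$ and its row in $\{j,\ldots,j'-1\}$. Let
$A=Q(i,j)\setminus Q(i',j)$ and $B=Q(i,j)\setminus Q(i,j')$. These are an upper
set and a lower set of $Q(i,j)$. The points of $A$ have column greater than
$i'$ and row at least $j'$. The points of $B$ have column at most $i'$ and row
less than $j'$. So the hypothesis of Lemma~\ref{lem:cross} holds, and
$g_A=g_{i,j'}-g_{i',j'}$. We obtain
\begin{equation}
\label{eq:jump}
F_{i,j}=\max\bigl(F_{i',j}+g_{i,j'}-g_{i',j'},\ F_{i,j'}\bigr),\qquad
g_{i,j}=g_{i',j}+g_{i,j'}-g_{i',j'}.
\end{equation}
In both equations, the pair inside the maximum is spliceable.

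Let $K(j,j')$ be the set of columns of the points in rows $j,\ldots,j'-1$. Say
that $(i,j)$ is {\em ready} once $F_{i,j}$ and $g_{i,j}$ have been computed.
Pairs with $i=0$ or $j=n+1$ are always ready. The algorithm is shown in
Figure~\ref{fig:sparse}. Its subroutine $\proc{sweep}$ plays the role of the
tree-assisted scan of Stout~\cite{Stout13}, but it treats all values of
$\lambda$ at once. Its subroutine $\proc{split}$ is Stout's partitioning
method.

\begin{figure}[t]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf algorithm} $\proc{sparse}$\\
1\>{\bf call} $\proc{sweep}(1,n+1)$;\\
2\>let $\Theta$ be the sorted list of the distinct thresholds returned by the
   splices;\\
3\>{\bf call} $\proc{split}(S,\Theta)$;\\
\\
\>{\bf subroutine} $\proc{sweep}(j,j')$\\
1\>{\bf if} $j'=j+1$ {\bf then} apply Equation~(\ref{eq:point}) to the point in
   row $j$, and {\bf return};\\
2\>let $m=\lfloor(j+j')/2\rfloor$, and {\bf call} $\proc{sweep}(m,j')$;\\
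3\>{\bf for} each $i\in K(j,m)$ {\bf do call} $\proc{jump}(i,m,j')$;\\
4\>{\bf call} $\proc{sweep}(j,m)$;\\
5\>{\bf for} each $i\in K(m,j')$ {\bf do call} $\proc{jump}(i,j,m)$;\\
\\
\>{\bf subroutine} $\proc{jump}(i,j,j')$\\
1\>let $i'$ be the largest element of $K(j,j')\cup\{0\}$ that is less than
   $i$;\\
2\>compute $F_{i,j}$ and $g_{i,j}$ by Equation~(\ref{eq:jump});\\
\\
\>{\bf subroutine} $\proc{split}(X,L)$\\
1\>{\bf if} $X=\emptyset$ {\bf then return};\\
2\>{\bf if} $L$ has one element {\bf then output} it as $x_p$ for all $p\in X$,
   and {\bf return};\\
3\>divide $L$ into a lower half $L^-$ and an upper half $L^+$, and let
   $\lambda=(\max L^-+\min L^+)/2$;\\
4\>let $U$ be an upper set of $X$ with maximum gain at $\lambda$;\\
5\>{\bf call} $\proc{split}(X\setminus U,L^-)$ and $\proc{split}(U,L^+)$;
\end{tabbing}
\hrule
\caption{The algorithm for arbitrary point sets.}
\label{fig:sparse}
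\end{figure}

\begin{lemma}
\label{lem:sweep}
The call $\proc{sweep}(1,n+1)$ computes $F_{n,1}=F_S$ with $O(n\log n)$ splices
and $O(n\log n)$ additional time.
\end{lemma}
\begin{proof}
We prove the following claim by induction on $j'-j$. If $(i,j')$ is ready for
all $i\in K(j,j')$ before the call $\proc{sweep}(j,j')$, then $(i,j)$ is ready
for all these $i$ after it. The case $j'=j+1$ is Equation~(\ref{eq:point}).

Let $j'>j+1$. Whenever $\proc{jump}$ is called, column $i$ belongs to a point
outside the strip of rows being crossed. Together with the choice of $i'$, this
shows that the rectangle in Equation~(\ref{eq:jump}) is empty. It remains to
check that the right-hand sides are available. After Step~2, $(i,m)$ is ready
for all $i\in K(m,j')$. Each jump in Step~3 reads $(i',m)$, $(i,j')$, and
$(i',j')$, where $i'\in K(m,j')\cup\{0\}$, and all three are ready. After
Step~3, $(i,m)$ is ready for all $i\in K(j,j')$. Hence Step~4 makes $(i,j)$
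ready for all $i\in K(j,m)$. Each jump in Step~5 reads $(i',j)$, $(i,m)$, and
$(i',m)$, where $i'\in K(j,m)\cup\{0\}$, and all three are ready. This proves
the claim.

Each call receives $K(j,j')$ as a sorted list, with the data for row $j'$
attached, and returns the data for row $j$ in the same order. It divides the
list between its two recursive calls and finds all indices $i'$ by linear
scans. Apart from recursion, it therefore uses $j'-j$ splices and $O(j'-j)$
other time. The recursion has depth $O(\log n)$.
\end{proof}

The next lemma is essentially in~\cite{Stout13}. It also follows from
$\proc{sweep}$.

\begin{lemma}
\label{lem:fixed}
Given a set $X\subseteq S$ of $k\geq1$ points and a number $\lambda\in\Lambda$,
an upper set of $X$ with maximum gain at $\lambda$ can be found in
$O(k\log(k+1))$ time.
\end{lemma}
\begin{proof}
Renumber the rows and columns of $X$, and run $\proc{sweep}$ with every
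function replaced by its value at $\lambda$. A splice then becomes one
comparison. Now trace the computation back from $Z=X$. If the first argument of
the maximum for $Z$ attains it, report $A$ and continue with $Z\setminus A$.
Otherwise continue with $Z\setminus B$. By the proof of Lemma~\ref{lem:cross},
the reported sets together form an upper set of maximum gain.

Each step decreases the column index or increases the row index, so there are
$O(k)$ steps. In Equation~(\ref{eq:point}), the set $A$ is a single point. In
Equation~(\ref{eq:jump}), it is found by scanning columns $i'+1,\ldots,i$,
after which the column index drops to $i'$. Thus the trace takes $O(k)$ time.
\end{proof}

\begin{theorem}
\label{thm:points}
Algorithm $\proc{sparse}$ computes the exact regression of any $n$ points in
the plane in $O(n\log^2n)$ time and space. It is deterministic and strongly
polynomial.
\end{theorem}
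\begin{proof}
By Lemmas~\ref{lem:total} and~\ref{lem:sweep}, Steps~1 and~2 take $O(n\log^2n)$
time, and $\Theta$ has $O(n\log n)$ elements. By Equation~(\ref{eq:splice}) and
induction on the splices, every breakpoint of $F_S$ in the interior of
$\Lambda$ belongs to $\Theta$. By Lemma~\ref{lem:threshold}(1), every value of
the regression $x$ of $S$ is such a breakpoint.

We claim that in each call $\proc{split}(X,L)$, the restriction of $x$ to $X$
is the regression of $X$ and takes all its values in $L$. We have just shown
this for the first call. In any call, the number $\lambda$ of Step~3 is not in
$L$. So Lemma~\ref{lem:threshold}(2) gives $U=\{p\in X\mid x_p>\lambda\}$, and
Lemma~\ref{lem:threshold}(3) gives the claim for both recursive calls. Hence
the values output in Step~2 of $\proc{split}$ are correct.

Each list $L$ is represented by a range of positions in $\Theta$. The recursion
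has depth $O(\log|\Theta|)=O(\log n)$, and the sets $X$ at any one depth are
disjoint. By Lemma~\ref{lem:fixed}, each depth costs $O(n\log n)$ time, for a
total of $O(n\log^2n)$. Finally, the numbers computed in $\proc{split}$ are
averages of two thresholds and gains of subsets at these averages. For rational
input they have polynomial size by Lemma~\ref{lem:total}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayer55}
M.~Ayer, H.~D. Brunk, G.~M. Ewing, W.~T. Reid, and E.~Silverman.
An empirical distribution function for sampling with incomplete information.
{\em Annals of Mathematical Statistics}, 26:641--647, 1955.

\bibitem{BBBB72}
R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk.
{\em Statistical Inference under Order Restrictions}. Wiley, 1972.

\bibitem{BM80}
N.~Blum and K.~Mehlhorn.
On the average number of rebalancing operations in weight-balanced trees.
{\em Theoretical Computer Science}, 11:303--320, 1980.

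\bibitem{CGS18}
S.~Chatterjee, A.~Guntuboyina, and B.~Sen.
On matrix estimation under monotonicity constraints.
{\em Bernoulli}, 24:1072--1100, 2018.

\bibitem{CG86}
B.~Chazelle and L.~J. Guibas.
Fractional cascading: I. A data structuring technique.
{\em Algorithmica}, 1:133--162, 1986.

\bibitem{CL04}
K.-M. Chung and H.-I. Lu.
An optimal algorithm for the maximum-density segment problem.
{\em SIAM Journal on Computing}, 34:373--387, 2004.

\bibitem{DSST89}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
{\em Journal of Computer and System Sciences}, 38:86--124, 1989.

\bibitem{DR82}
R.~L. Dykstra and T.~Robertson.
An algorithm for isotonic regression for two or more independent variables.
{\em Annals of Statistics}, 10:708--716, 1982.

\bibitem{Fernandes26}
P.~A. Fernandes.
Bivariate isotonic regression by dynamic programming.
arXiv:2607.12629, 2026.

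\bibitem{Gebhardt70}
F.~Gebhardt.
An algorithm for monotone regression with one or more independent variables.
{\em Biometrika}, 57:263--271, 1970.

\bibitem{HQ03}
D.~S. Hochbaum and M.~Queyranne.
Minimizing a convex cost closure set.
{\em SIAM Journal on Discrete Mathematics}, 16:192--207, 2003.

\bibitem{Johnson13}
N.~A. Johnson.
A dynamic programming algorithm for the fused lasso and $L_0$-segmentation.
{\em Journal of Computational and Graphical Statistics}, 22:246--260, 2013.

\bibitem{KPR16}
V.~Kolmogorov, T.~Pock, and M.~Rolinek.
Total variation on a tree.
{\em SIAM Journal on Imaging Sciences}, 9:605--636, 2016.

\bibitem{KRS15}
R.~Kyng, A.~Rao, and S.~Sachdeva.
Fast, provable algorithms for isotonic regression in all $\ell_p$-norms.
In {\em Advances in Neural Information Processing Systems 28}, 2015.

\bibitem{Mehlhorn84}
K.~Mehlhorn.
{\em Data Structures and Algorithms 1: Sorting and Searching}. Springer, 1984.

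\bibitem{PX99}
P.~M. Pardalos and G.~Xue.
Algorithms for a class of isotonic regression problems.
{\em Algorithmica}, 23:211--222, 1999.

\bibitem{RWD88}
T.~Robertson, F.~T. Wright, and R.~L. Dykstra.
{\em Order Restricted Statistical Inference}. Wiley, 1988.

\bibitem{Rote19}
G.~Rote.
Isotonic regression by dynamic programming.
In {\em Symposium on Simplicity in Algorithms}, OASIcs 69, pages 1:1--1:18,
2019.

\bibitem{SBGW17}
N.~B. Shah, S.~Balakrishnan, A.~Guntuboyina, and M.~J. Wainwright.
Stochastically transitive models for pairwise comparisons: statistical and
computational issues.
{\em IEEE Transactions on Information Theory}, 63:934--959, 2017.

\bibitem{Sidney75}
J.~B. Sidney.
Decomposition algorithms for single-machine sequencing with precedence
relations and deferral costs.
{\em Operations Research}, 23:283--298, 1975.

\bibitem{SWW03}
J.~Spouge, H.~Wan, and W.~J. Wilbur.
Least squares isotonic regression in two dimensions.
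{\em Journal of Optimization Theory and Applications}, 117:585--605, 2003.

\bibitem{Stout13}
Q.~F. Stout.
Isotonic regression via partitioning.
{\em Algorithmica}, 66:93--112, 2013.

\bibitem{Stout21}
Q.~F. Stout.
$L_p$ isotonic regression algorithms using an $L_0$ approach.
arXiv:2107.00251, 2021.

\bibitem{Topkis78}
D.~M. Topkis.
Minimizing a submodular function on a lattice.
{\em Operations Research}, 26:305--321, 1978.

\bibitem{WL85}
D.~E. Willard and G.~S. Lueker.
Adding range restriction capability to dynamic data structures.
{\em Journal of the ACM}, 32:597--617, 1985.

\end{thebibliography}

\end{document}
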